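\documentclass[aps,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\A}{\mathsf{A}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Far field and restoring force of soft modes in glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The field outside the core of a soft vibrational mode is derived for a harmonic glass with force constants of both signs and soft spots of arbitrarily low frequency. Besides statistical homogeneity and stability, the only spectral input is the $\omega^4$ law, taken as an upper bound on the spectrum of the relative motion of neighboring atoms. No ellipticity condition is needed. The bound implies that the far field is an elastic dipole field, and that the dipole tensor equals the coupling of the mode to an external strain. The additional random motion is the non-affine response to the local strain of the dipole. The restoring force supplied from beyond a large radius $R$ is $W/R^3$, with $W$ given in closed form by the dipole tensor, the relaxed moduli and the pressure. The random motion adds nothing to it at this order, contrary to the large-distance form of an earlier fit. The instability of the core of a mode of frequency $\omega$ extends to a radius proportional to $\omega^{-2/3}$.
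\end{abstract}

\maketitle

\section{Introduction}

Numerical glasses have quasilocalized soft modes with a density of states proportional to $\omega^4$ \cite{ldb,msi}. The core of such a mode has a negative restoring force, which is compensated by the surroundings \cite{luch,shim}. Beyond a disordered near zone \cite{lddw}, the displacements can be fitted by the field of an elastic dipole \cite{esh,mor}.

Buchenau \cite{bu} asked which part of the outside motion provides the compensation. He split twenty numerical modes into a fitted dipole field and a more random, string-like remainder, which he attributed to neighboring soft spots. The dipole field dominates at long distances. To the remainder he assigned an additional energy, equal to a constant $f_r$ times its summed squared displacement, and found that it supplies the larger part of the stabilization. He also suggested that all positive restoring forces might ultimately be elastic.

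The dipole law is a theorem for some random media. The closest result is that of Bella, Giunti and Otto \cite{bgo}. They obtain the dipole and the quadrupole, almost surely and with rates, for well-mixing media that are uniformly elliptic. This means that the energy of every deformation exceeds a fixed multiple of its squared gradient. The extensions to degenerate media known to me, such as Refs.~\cite{bfo,an}, require positive local stiffnesses with moment conditions. A glass is in neither class: its soft spots exclude a uniform bound, and its local energies have both signs.

The present paper replaces ellipticity by the $\omega^4$ law. From a spectral bound of this form it derives the elastic constants, the dipole field, the random motion and the energy balance of a soft mode. The fitted decomposition of Ref.~\cite{bu} is thereby replaced, at large distances, by exact statements without adjustable parameters.

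Several tools are borrowed. Correctors and oscillating test functions are standard in homogenization \cite{jko}. Gradient bounds of the type used here were derived from ellipticity by Delmotte and Deuschel \cite{dd}. The polynomial decomposition of the Green's function follows Bauerschmidt \cite{bau}. The expression of the dipole as a moment in relaxed coordinates appears in Ref.~\cite{bgo}; see also Ref.~\cite{rl}. The cancellation in the energy is an atomistic form of Hill's lemma \cite{hill}.

Section II states and proves the result. Section III evaluates it for an isotropic glass under pressure and for the modes of Ref.~\cite{bu}. Section IV discusses the assumptions and summarizes.

\section{Analysis}

\subsection{Soft modes}

The atoms have unit mass and positions $x_i$ in three dimensions. They keep a minimum distance, and every ball of radius $r_0$ contains one. With $x_{ij}=x_j-x_i$, a pair $b=(i,j)$ is called a bond if $|x_{ij}|\le r_1$, where $r_1\ge3r_0$ is at least the interaction range. For a displacement field $w$, set
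\begin{equation}
(Dw)_b=w_j-w_i,\qquad (Hw)_i=\sum_jK_{ij}(w_i-w_j).
\end{equation}
The force constants $K_{ij}=K_{ji}$ are uniformly bounded, real symmetric $3\times3$ matrices. They may be indefinite or zero. The time unit is chosen so that $\|H\|\le4$.

The norm of a field is $\|w\|^2=\sum_i|w_i|^2$. Row $i$ of an operator $M$ is written $M_i$, with $\|M_i\|^2=\sum_k|M_{ik}|^2$, and $(DM)_b=M_j-M_i$. The brackets $\av{\cdot}$ denote the ensemble average per atom. For a bond quantity they include the sum over the bonds starting at the atom. There are three assumptions.

\begin{itemize}
\item[(A1)] The ensemble is translation invariant and ergodic, with number density $n$.
\item[(A2)] The glass is stable: $H\ge0$.
\item[(A3)] If $\Pi_\omega$ projects on the vibrations with frequency at most $\omega$, then
\begin{equation}\label{law}
I(\omega)\equiv\av{\|(D\Pi_\omega)_b\|^2}\le c_0\,\omega^5 .
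\end{equation}
\end{itemize}

In a finite sample of $N$ atoms, $I(\omega)$ corresponds to $N^{-1}\sum_{\omega_\nu\le\omega}\|De^\nu\|^2$, summed over normalized eigenvectors. Thus $dI/d\omega$ is the density of states weighted by the relative motion of neighbors. Sound waves have a density $\omega^2$ and a weight $\omega^2$. Quasilocalized modes have a density $\omega^4$ and a bounded weight. So (A3) is the form of the $\omega^4$ law that does not require separating the two.

A \emph{soft mode} $e$ is a normalized eigenvector, with frequency $\omega$, of a finite or infinite sample which agrees with this glass up to a distance $\Lambda$ from the origin. The one exception is a core of fixed radius $r_c$. On bonds inside the core, the force constants may be changed arbitrarily within a fixed bound, for instance to tune $\omega$ to zero. If $H'$ denotes the changed matrix,
\begin{equation}\label{eom}
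(H-\omega^2)e=F\equiv(H-H')e\qquad\text{for }|x_i|<\Lambda .
\end{equation}
The core forces obey $\sum_iF_i\cdot w_i=\sum_b\tau_b\cdot(Dw)_b$, with bounded vectors $\tau_b$ on the core bonds.

\subsection{Strain field and core energy}

Section II.D shows that a uniform displacement gradient $\eta$ has a relaxed displacement field $\Psi[\eta]=\eta x+\phi$ with $H\Psi=0$. Its bond differences are $\psi_b[\eta]=\eta x_{ij}+g_b[\eta]$, where $g=D\phi$ is the non-affine part. With
\begin{equation}
q(\gamma,\gamma')=\tfrac12\av{\bar\gamma_b\cdot K_b\gamma'_b}
\end{equation}
for two bond fields, the relaxed and the Born elastic tensors are
\begin{equation}
\eta':\A:\eta=n\,q(\eta'x_{ij},\psi[\eta]),\qquad
\eta':\A^B:\eta=n\,q(\eta'x_{ij},\eta x_{ij}).
\end{equation}
The acoustic matrix is $\Gamma_{\alpha\beta}(k)=\A_{\alpha\gamma\beta\delta}k_\gamma k_\delta/n$. The elastic Green's function $\mathcal G$ has the Fourier transform $(n\Gamma)^{-1}$. The dipole tensor $P$, the dipole field $s$ and the random motion $v$ are defined by
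\begin{equation}\label{dip}
P:\eta=\sum_iF_i\cdot\Psi_i[\eta],\qquad
s_\alpha=-P_{\beta\gamma}\partial_\gamma\mathcal G_{\alpha\beta},\qquad v=e-s .
\end{equation}
Since $H\Psi=0$, one has $P:\eta=-\sum_ie_i\cdot(H'\Psi[\eta])_i$. This is the force which the strain exerts on the normal coordinate, so $P$ is the bilinear coupling of the mode.

As in Ref.~\cite{bu}, the core restoring force $D_2(R)$ is the harmonic energy of the mode in all bonds with at least one end inside the radius $R$.

\medskip\noindent\textbf{Theorem.} \emph{Assume (A1)--(A3). Then $\psi$ exists with a finite mean square, and $\Gamma(k)$ is positive definite for $k\ne0$. Consider soft modes and radii $R\to\infty$ with}
\begin{equation}\label{range}
R^{4/3}\max(\omega,1/\Lambda)\to0 .
\end{equation}
\emph{In any shell $\bigl||x|-R\bigr|\le d$ with $r_1\le d\le R/2$,}
\begin{itemize}
\item[(a)] \emph{the root mean square of $e_i-s(x_i)$ is $o(R^{-2})$;}
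\item[(b)] \emph{the mean of $|(De)_b-\psi_b[\nabla s(x_i)]|$ is $o(R^{-3})$.}
\end{itemize}
\emph{Moreover,}
\begin{equation}\label{main}
D_2(R)=\frac{\omega^2}{2}\sum_{|x_i|<R}|e_i|^2-\frac{W}{R^3}+o(R^{-3}),\qquad
W=\frac12\int_{|x|>1}\nabla s:\A:\nabla s\;d^3x .
\end{equation}

All $o$ and $O$ estimates of random quantities hold in probability, uniformly in the choice of the core and the mode. They therefore survive conditioning on any fixed event of positive probability.

Two standard consequences of (A1) are used throughout. For a stationary quantity, meaning one determined by the glass in a translation covariant way, the expected sum over a fixed volume $V$ is $nV$ times its average per atom. With Markov's inequality, this turns bounds on $\av{\cdot}$ into bounds on shell averages. Also, $\av{\sum_kM_{ik}}=\av{\sum_kM_{ki}}$ for a stationary kernel. The letter $C$ denotes varying constants.

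\subsection{Polynomial filters}

For $\lambda=4\sin^2(\theta/2)$ and a positive integer $m$, define
\begin{equation}
J_m(\lambda)=\left[\frac{\sin(m\theta/2)}{m\sin(\theta/2)}\right]^8,\qquad
S_m(\lambda)=\frac{J_m(\lambda)-J_{2m}(\lambda)}{m^2\lambda}.
\end{equation}
Both are polynomials in $\lambda$ of degree at most $8m$, bounded on $[0,4]$ by $C(1+m^2\lambda)^{-4}$. One has $J_m(0)=1$ and $0\le J_m\le1$. Markov's inequality for polynomials gives $|J_m'|\le8m^2$. Locally uniformly in $z$,
\begin{equation}
J_m(z/m^2)\to J(z)=\left[\frac{\sin(\sqrt z/2)}{\sqrt z/2}\right]^8,\qquad
S_m(z/m^2)\to S(z)=\frac{J(z)-J(4z)}{z}.
\end{equation}

The operator $J_m(H)$ couples atoms only up to a distance $Cm$. If $Hw=\omega^2w$ within this distance of atom $i$, one has the mean value property
\begin{equation}\label{mvp}
(J_m(H)w)_i=J_m(\omega^2)\,w_i .
\end{equation}

Let $\tilde w$ equal $w_i$ on the Voronoi cell of atom $i$. The cell volumes $V_i$ are bounded above and below. Points closer than $r_0$ lie in the same cell or in cells of bonded atoms. Dividing a shift $y$ into such steps gives
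\begin{equation}\label{shift}
\int|\tilde w(x+y)-\tilde w(x)|^2d^3x\le C(1+|y|)^2\|Dw\|^2 .
\end{equation}

\medskip\noindent\textbf{Lemma 1.} \emph{If $|t(\lambda)|\le C(1+m^2\lambda)^{-2}$, then $\av{\|(Dt(H))_b\|^2}\le Cm^{-5}$. If $t$ is also a polynomial of degree at most $Cm$, then $\av{\|t(H)_i\|^2}\le Cm^{-3}$.}

\emph{Proof.} The first average is $\int t(\omega^2)^2dI(\omega)$, so eq.~(\ref{law}) applies. In the polynomial case, each column $w$ of $t(H)$ is supported in a ball of radius $Cm$. Equation (\ref{shift}), with $|y|$ larger than its diameter, gives $\|w\|^2\le Cm^2\|Dw\|^2$. Average over the columns and exchange rows and columns. $\square$

\medskip
In particular, the quantities
\begin{equation}
X_i=\ell^{3/2}\|J_\ell(H)_i\|,\qquad Y_b=\ell^{5/2}\|(DJ_\ell(H))_b\|
\end{equation}
have mean squares bounded independently of $\ell$.

\subsection{Non-affine response}

Let $\mathcal P$ be the mean square closure of the bond fields $D\chi$, where $\chi$ is stationary and square integrable.

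\medskip\noindent\textbf{Lemma 2.} \emph{For each $\eta$ there is a unique $g\in\mathcal P$ such that $\psi=\eta x_{ij}+g$ obeys $\sum_jK_{ij}\psi_{ij}=0$. Furthermore, $\av{|DJ_\ell(H)\eta x-\psi|}\to0$ for $\ell\to\infty$.}

\emph{Proof.} The field $H\eta x$ is bounded and stationary, and $(1-J_\ell)/\lambda$ is a polynomial. Therefore $\psi^\ell=DJ_\ell(H)\eta x$ differs from $\eta x_{ij}$ by an element of $\mathcal P$.

The operators $DJ_\ell(H)$ and $HJ_\ell(H)$ annihilate constants, so the origin of $x$ may be put at atom $i$. The norm of $\eta x$ over the range of the filter is then $O(\ell^{5/2})$. The Cauchy--Schwarz inequality gives $|\psi_b^\ell|\le CY_b$. With Lemma 1 for $\ell^2\lambda J_\ell$, it also shows that $HJ_\ell(H)\eta x$ has a root mean square $O(1/\ell)$. Hence $\psi^\ell$ has a weakly convergent subsequence, and its limit is a solution.

Now take any solution. The field $g$ sums to zero around closed loops, so $g=D\phi$. The chaining argument behind eq.~(\ref{shift}) gives, for every $\phi$ with stationary differences,
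\begin{equation}\label{sub}
\Bigl\langle\sum_{|x_{ik}|\le C\ell}|\phi_k-\phi_i|^2\Bigr\rangle\le C\ell^5\av{|D\phi|^2}.
\end{equation}
For a stationary $\chi$ in place of $\phi$, the left side is only $O(\ell^3)$. Approximating $g$ by $D\chi$ shows that it is $o(\ell^5)$ for our $\phi$.

By eq.~(\ref{mvp}), $J_\ell(H)\Psi=\Psi$ for $\Psi=\eta x+\phi$. Thus $\psi-\psi^\ell=DJ_\ell(H)(\phi-\phi_i)$. Its modulus is at most $\ell^{-5/2}Y_b$ times the square root of the sum in eq.~(\ref{sub}), so its mean tends to zero. This proves convergence, and with it uniqueness and linearity in $\eta$. $\square$

\medskip
Force balance gives $q(D\chi,\psi)=0$. Hence $\eta':\A:\eta=nq(\psi[\eta'],\psi[\eta])$ is symmetric, and
\begin{equation}\label{born}
\eta:(\A^B-\A):\eta=n\,q(g,g)\ge0 .
\end{equation}
The sign follows by applying (A2) to $\chi$ cut off to a large cube. Equation (\ref{born}) is the familiar non-affine softening \cite{lm}.

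Let $Z_b$ be the norm of the linear map $\eta\mapsto\psi_b^\ell[\eta]-\psi_b[\eta]$. Then $\av Z\to0$ and $\av{Z^2}\le C$.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $w$ be a displacement field, $u$ a twice continuously differentiable function, and $\mathcal B$ a ball of radius $C\ell$ around $x_i$ that contains the range of the filter. Then}
\begin{align}
|(J_\ell(H)w)_i-u(x_i)|&\le CX_i\Bigl(\ell^{-3/2}\|w-u\|_{\mathcal B}+\ell\sup_{\mathcal B}|\nabla u|\Bigr),\label{loc0}\\
|(DJ_\ell(H)w)_b-\psi_b[\nabla u(x_i)]|&\le CY_b\Bigl(\ell^{-5/2}\|w-u\|_{\mathcal B}+\ell\sup_{\mathcal B}|\nabla^2u|\Bigr)+Z_b|\nabla u(x_i)| .\label{loc1}
\end{align}
\emph{The components of $w$ and $u$ may take values in a Hilbert space.}

\emph{Proof.} Split $w$ into $w-u$, the Taylor polynomial of $u$ at $x_i$ (of degree zero or one), and the Taylor remainder. The filter preserves constants, and $DJ_\ell(H)$ turns the linear term into $\psi^\ell$. Apply the Cauchy--Schwarz inequality to the other two parts, noting that $\mathcal B$ holds $O(\ell^3)$ atoms. $\square$

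\subsection{Sound waves}

Let $(t_m,\Phi)$ stand for $(J_m,J)$ or $(S_m,S)$. Let $h$ have the Fourier transform $\Phi(\Gamma(k))$, and put $h^m(x)=h(x/m)/nm^3$.

\medskip\noindent\textbf{Lemma 4.} \emph{$\Gamma(k)$ is positive definite for $k\neq0$. The kernel $h$ is twice continuously differentiable with compact support, and}
\begin{align}
\Bigl\langle\sum_k|t_m(H)_{ik}-h^m(x_i-x_k)|^2\Bigr\rangle&=o(m^{-3}),\label{k0}\\
\Bigl\langle\Bigl(\sum_k\bigl|(Dt_m(H))_{bk}-\psi_b[\nabla h^m(x_i-x_k)]\bigr|^2\Bigr)^{1/2}\Bigr\rangle&=o(m^{-5/2}).\label{k1}
\end{align}
Here $\psi_b$ acts on each of the three columns of $h^m$.

\emph{Proof. Step 1: modulated waves.} Fix a wave vector $k$ and put $\kappa=k/m$. On stationary fields, with scalar product $(w,w')=\av{\bar w\cdot w'}$, define
\begin{equation}
H_\kappa=e^{-i\kappa\cdot x}He^{i\kappa\cdot x},\qquad
(D_\kappa w)_b=e^{i\kappa\cdot x_{ij}/2}w_j-e^{-i\kappa\cdot x_{ij}/2}w_i .
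\end{equation}
Then $(w,H_\kappa w')=q(D_\kappa w,D_\kappa w')$. Cutting off to large cubes shows that $0\le H_\kappa\le4$. In mean square,
\begin{equation}\label{dk}
mD_\kappa w=mDw+\tfrac i2(k\cdot x_{ij})(w_i+w_j)+O(1/m)
\end{equation}
for fields $w$ of bounded mean square.

Let $w=t(H_\kappa)\chi$, with a bounded stationary $\chi$ and a polynomial $t$ as in Lemma 1. Then $|(D_\kappa w)_b|\le Cm^{3/2}\|(Dt(H))_b\|$. So $mD_\kappa w$ and $mDw$ are bounded in mean square. Every weak limit of $w$ has vanishing bond differences and is constant by ergodicity. Consequently,
\begin{equation}\label{weak}
w-\av w\to0\quad\text{weakly as }m\to\infty .
\end{equation}

\emph{Step 2: dispersion.} Let $\xi$ be a real unit eigenvector of $\Gamma(k)$ with eigenvalue $z_0$, and put $L=m^2H_\kappa$. For fixed $\delta>0$, take $\ell=\lceil\delta m\rceil$ and $w=(L-z_0)J_\ell(H_\kappa)\xi$. Step 1 applies to $w$, and $Lw$ is bounded in mean square.

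Let $\psi$ and $g$ belong to $\eta=\xi\otimes k$. Choose a stationary $\chi$ with $D\chi$ within $\epsilon$ of $g$ in root mean square. Then $mD_\kappa(\xi+i\chi/m)$ is within $\epsilon+O(1/m)$ of $i\psi$. Take the scalar product of $\xi+i\chi/m$ with $Lw$, and use eq.~(\ref{dk}) and $q(\psi,Dw)=0$. This gives
\begin{equation}
(\xi,Lw)=\av{\sigma\cdot w}+O(\epsilon)+O(1/m),\qquad
\sigma_i=\tfrac12\sum_j(k\cdot x_{ij})K_{ij}\psi_{ij}.
\end{equation}
By the definition of $\A$, $\av\sigma=\Gamma(k)\xi=z_0\xi$. Use eq.~(\ref{weak}) and let $m\to\infty$, then $\epsilon\to0$:
\begin{equation}
\bigl(\xi,(L-z_0)^2J_\ell(H_\kappa)\xi\bigr)\to0 .
\end{equation}

The filter is nonnegative, and it is at least $1/2$ where $L\le c/\delta^2$, with a constant $c>0$. Also $(\xi,L\xi)\le C$, so no spectral weight escapes to infinity. Since $\delta$ is arbitrary, the spectral measure of $L$ in the state $\xi$ concentrates at $z_0$. Hence $z_0\ge0$ and $t_m(H_\kappa)\xi\to\Phi(z_0)\xi$ in mean square.

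For a bounded stationary $\chi$ of mean zero, eq.~(\ref{weak}) with $t=t_m^2$ gives $(\chi,t_m(H_\kappa)^2\chi)\to0$. Together, for every bounded stationary $\chi$,
\begin{equation}\label{bloch}
t_m(H_\kappa)\chi\to\Phi(\Gamma(k))\av\chi\quad\text{in mean square}.
\end{equation}

\emph{Step 3: the kernel.} Let $\rho_m(y)$ be $nm^3$ times the Voronoi interpolation of the row $t_m(H)_i$, evaluated at $x_i+my$. Its support lies in a fixed ball. Lemma 1 and eq.~(\ref{shift}) give
\begin{equation}\label{comp}
\Bigl\langle\int|\rho_m|^2\Bigr\rangle\le C,\qquad
\Bigl\langle\int|\rho_m(\cdot+y)-\rho_m|^2\Bigr\rangle\le C(|y|+1/m)^2 .
\end{equation}
Up to $O(1/m)$ in root mean square, the Fourier transform $\hat\rho_m(k)$ is $t_m(H_\kappa)$ applied to the stationary field $nV_i$, whose mean is one. By eq.~(\ref{bloch}), it converges to $\Phi(\Gamma(k))$.

The mean square of $\hat\rho_m(k)$ is bounded uniformly in $k$. Averaging the second bound in eq.~(\ref{comp}) over $|y|\le1/k_0$ limits the weight at $|k|>k_0$ to $C(1/k_0+1/m)^2$. Plancherel's theorem now gives $\av{\int|\rho_m-h|^2}\to0$. In particular, $h$ is square integrable and has compact support.

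Suppose $\Gamma(k_1)\xi=0$ with $k_1\ne0$. The nonnegative quadratic form $k\mapsto\xi\cdot\Gamma(k)\xi$ would then be constant along the direction $k_1$. The norm of $J(\Gamma(k))$ would exceed $1/2$ in an infinite tube, contradicting square integrability. So $\Gamma$ is positive definite. It follows that $\Phi(\Gamma(k))=O(|k|^{-8})$, and $h$ is twice continuously differentiable. It is also even and symmetric. Sampling it at the atoms gives eq.~(\ref{k0}).

\emph{Step 4: the gradient.} With $\ell=\lceil\delta m\rceil$, write $t_m=J_\ell t_m+(1-J_\ell)t_m$. By Lemma 1, the second term contributes at most $C\delta^2m^{-5/2}$ to eq.~(\ref{k1}).

For the first term, use eq.~(\ref{loc1}) with $w_j=t_m(H)_j$ and $u(x)=(h^m(x-x_k))_k$. Here $|\nabla u|\le Cm^{-5/2}$ and $|\nabla^2u|\le Cm^{-7/2}$. By eq.~(\ref{k0}), $\av{\|w-u\|_{\mathcal B}^2}=\ell^3o(m^{-3})$. The contribution is therefore at most $m^{-5/2}[C\delta+o(1)/\delta]$. Let $m\to\infty$, then $\delta\to0$. $\square$

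\subsection{Elastic strains}

We first treat the static response $e^0=H^{-1}F$. Equation (\ref{law}) gives $D\Pi_0=0$, so $H$ has no square summable zero mode. It also gives $\int\omega^{-4}dI<\infty$, so $e^0$ is square summable. Since $J_m(H)e^0\to0$ for $m\to\infty$, one can telescope:
\begin{equation}\label{tele}
J_m(H)e^0=\sum_{m'=m,2m,4m,\dots}m'^2S_{m'}(H)F .
\end{equation}

At atom $k$, the field $S_m(H)F$ is $\sum_b\tau_b\cdot(DS_m(H))_{bk}$. Insert eq.~(\ref{k1}) for each core bond and replace $x_i$ by zero, which costs only $O(m^{-7/2})$. Since $\sum_b\tau_b\cdot\psi_b[\eta]=P:\eta$, the result is $-P_{\beta\gamma}\partial_\gamma h^m_{\alpha\beta}(x_k)$. The norm of the error has the expectation $o(m^{-5/2})$.

The errors in eq.~(\ref{tele}) thus add up to $o(m^{-1/2})$. The continuum terms telescope to the field $s_m$ with the Fourier transform $J(m^2\Gamma(k))\hat s(k)$. Hence $\|J_m(H)e^0-s_m\|=o(m^{-1/2})$.

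Outside the radius $r_c+Cm$, eq.~(\ref{mvp}) gives $J_m(H)e^0=e^0$. There one also has $s_m=s$. This follows from the Paley--Wiener theorem, because $[1-J(m^2\Gamma)]\Gamma^{-1}$ is entire in $k$, of exponential type $O(m)$, and bounded for real $k$. Taking $m$ to be a small multiple of $R$ yields
\begin{equation}\label{static}
\|e^0-s\|_{|x|>R/4}=o(R^{-1/2}).
\end{equation}

To pass to the mode itself, use eq.~(\ref{range}) to choose an integer $m$ with $R^{4/3}\ll m\ll\min(1/\omega,\Lambda)$. Define the polynomial
\begin{equation}
t(\lambda)=\frac{1-J_m(\lambda)/J_m(\omega^2)}{\lambda-\omega^2}.
\end{equation}
By eq.~(\ref{eom}), for $|x|<2R$,
\begin{equation}
e-e^0=\frac{J_m(H)e}{J_m(\omega^2)}+\bigl[t(H)-H^{-1}\bigr]F .
\end{equation}
Here $J_m(\omega^2)\to1$. By Lemma 1 and $\|e\|=1$, the squared norm of the first term over this ball is $O(R^3/m^3)=o(1/R)$.

For $\lambda\le m^{-2}$, the bound on $J_m'$ gives $|t-1/\lambda|\le C/\lambda$. For larger $\lambda$, the decay of $J_m$ gives $|t-1/\lambda|\le C/(m\lambda)^2$. Integrating the square against $dI$ shows that the squared norm of the second term is $O(1/m)=o(1/R)$. Therefore
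\begin{equation}
\epsilon_R\equiv R^{1/2}\|e-s\|_{R/4<|x|<2R}\to0 .
\end{equation}

Now take an atom or bond in the shell, and $\ell=\lceil\delta R\rceil$ with small $\delta$. By eq.~(\ref{mvp}), $e=J_\ell(H)e/J_\ell(\omega^2)$ there, and $J_\ell(\omega^2)\to1$. Apply Lemma 3 with $w=e/J_\ell(\omega^2)$ and $u=s$, absorbing the factor into $\epsilon_R$:
\begin{align}
|e_i-s(x_i)|&\le CR^{-2}X_i\bigl(\delta^{-3/2}\epsilon_R+\delta|P|\bigr),\\
|(De)_b-\psi_b[\nabla s(x_i)]|&\le CR^{-3}\bigl[Y_b\bigl(\delta^{-5/2}\epsilon_R+\delta|P|\bigr)+Z_b|P|\bigr].\label{fin}
\end{align}
The shell averages of $X^2$ and $Y^2$ are $O(1)$ uniformly in $\delta$, the one of $Z$ tends to zero, and $|P|=O(1)$. Letting $R\to\infty$ and then $\delta\to0$ proves (a) and (b).

At fixed $\delta$, eq.~(\ref{fin}) also shows that the root mean square of $De$ in the shell is $O(R^{-3})$. All these statements hold for $e^0$ as well, with the same $P$.

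\subsection{Core energy calculation}

Counting each bond once, define a surface sum and an outside sum,
\begin{equation}
T(w,w')=\sum_{|x_i|\ge R>|x_j|}w_i\cdot K_{ij}(w'_j-w'_i),\qquad
Q(w,w')=\sum_{|x_i|,|x_j|\ge R}(Dw)_b\cdot K_b(Dw')_b .
\end{equation}
Summation by parts, inside and outside, gives the exact relations
\begin{equation}\label{parts}
2D_2(R)=\omega^2\sum_{|x_i|<R}|e_i|^2-T(e,e),\qquad T(w,e^0)=Q(w,e^0).
\end{equation}
The second holds for any $w$ that is square summable outside the sphere.

The surface sum has $O(R^2)$ terms. By (a) and the mean square bound on $De$, $T(e-s,e)=o(R^{-3})$. By (b) for both $e$ and $e^0$, $T(s,e-e^0)=o(R^{-3})$. Thus
\begin{equation}\label{tq}
T(e,e)=Q(s,e^0)+o(R^{-3}).
\end{equation}

Divide the outside into the shells $3^lR\le|x|<3^{l+1}R$. In each of them, Taylor expansion replaces $Ds$ by $\nabla s\,x_{ij}$, and (b) replaces $De^0$ by $\psi[\nabla s]$. The ergodic theorem then turns the sum into the integral of $\nabla s:\A:\nabla s$, with an error $o(R^{-3})$.

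The distant shells are uniformly small. By eqs.~(\ref{loc1}) and (\ref{static}), shell $l$ contributes at most $R^{-3}3^{-5l/2}\,\bar Y_l\,O(1)$. Here $\bar Y_l$ is the shell average of $Y+Z+|\psi|$, which has a bounded expectation, and the factor $O(1)$ is independent of $l$. Since $\nabla s$ is homogeneous of degree $-3$,
\begin{equation}\label{qse}
Q(s,e^0)=2W/R^3+o(R^{-3}).
\end{equation}
Equations (\ref{parts})--(\ref{qse}) give eq.~(\ref{main}) and complete the proof. $\square$

\subsection{Additional outside motion}

Statement (b) identifies the random motion. To leading order, $(Dv)_b=g_b[\nabla s]$. The atoms perform the non-affine motion they would perform under a uniform strain equal to the local strain of the dipole. This includes the response of all surrounding soft spots.

The energy of this motion is easiest to follow for $\omega=0$ and $\Lambda=\infty$, where $e=e^0$. Let $W^B$ be the integral in eq.~(\ref{main}) with $\A^B$ in place of $\A$, for the same field $s$. By eq.~(\ref{born}), $W^B\ge W$. The ergodic theorem gives $Q(s,s)\simeq2W^B/R^3$, while $Q(s,e)\simeq Q(e,e)\simeq2W/R^3$ by Section II.G. Up to $o(R^{-3})$, the outside energy therefore has the three parts
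\begin{equation}\label{three}
\tfrac12Q(s,s)=\frac{W^B}{R^3},\qquad
\tfrac12Q(v,v)=\frac{W^B-W}{R^3},\qquad
Q(s,v)=-2\,\frac{W^B-W}{R^3}.
\end{equation}
The random motion does have a nonnegative energy of its own. But its cross term with the dipole field is negative and twice as large. Its net effect is to lower the Born value to the relaxed value $W$, which a continuum calculation with the measured moduli already contains.

The fit of Ref.~\cite{bu} adds the term $-f_r\sum_{|x_i|>R}|v_i|^2$ to the continuum value of $D_2(R)$. For a shell of thickness $R$, the sum of $|v|^2$ is at least a constant times $R^3$ times the squared mean of $|Dv|$. By (b), it is at least of order $R^{-3}$ whenever $g[\nabla s]$ does not vanish. For an isotropic glass with a shear modulus below its Born value, this is the case for every symmetric $P\ne0$. Equation (\ref{main}) leaves only $o(R^{-3})$ for the added term. So an $f_r$ determined at the radius $R$ obeys
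\begin{equation}
f_r(R)\to0 ,
\end{equation}
and it cannot be a fixed squared frequency near the boson peak.

At $\omega=0$, the sign of the effect is exact at every radius $R>r_c$ and for any fitted dipole. Let $v^R$ be the part of $v$ outside $R$. Since $H'e=0$, removing it changes the total energy from zero to $\frac12\sum_iv^R_i\cdot(Hv^R)_i\ge0$. Admitting the random outside motion can only soften the mode.

\section{Comparison to numerical glasses}

\subsection{Isotropic glass under pressure}

For a pair potential $U$, the matrix $K_{ij}$ has the eigenvalue $U''$ along the bond and $U'/|x_{ij}|$ across it. By force balance, a rigid rotation needs no relaxation. The virial theorem then gives $\eta:\A:\eta=-p\,\eta:\eta$ for antisymmetric $\eta$, where $p$ is the pressure. The two sound velocities define the moduli $G=nv_t^2$ and $B+4G/3=nv_l^2$. These three conditions fix the isotropic tensor, as usual for a stressed solid \cite{wal}:
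\begin{equation}\label{iso}
\eta:\A:\eta=G(\eta:\eta+\tr\eta^2)+(B-\tfrac23G)(\tr\eta)^2+p\,[\tr\eta^2-(\tr\eta)^2].
\end{equation}
The last term is a divergence for $\eta=\nabla s$. It does not affect the field, but it does contribute to the energy outside a sphere.

If the core is changed in a rotation invariant way, for instance through $U''$, then $P$ is symmetric. Let $P'$ be its traceless part, $f=v_t^2/v_l^2$ and $\Theta=\hat x\cdot P'\hat x$. With $\nabla_S$ the gradient on the unit sphere, eq.~(\ref{dip}) becomes
\begin{equation}
s=\frac{a\,\hat x+\beta}{r^2},\qquad
a=\frac{(3-f)\Theta+\frac23f\tr P}{8\pi G},\qquad
\beta=\frac{f\,\nabla_S\Theta}{8\pi G}.
\end{equation}
On the unit sphere, the first two terms of eq.~(\ref{iso}) give the radial and tangential tractions
\begin{equation}
\sigma_r=\frac{(16f-18)\Theta-\frac83f\tr P}{8\pi},\qquad
\sigma_t=\frac{(3-4f)\nabla_S\Theta}{8\pi}.
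\end{equation}
The divergence theorem reduces $W$ to an angular integral,
\begin{equation}
W=-\frac12\oint(a\sigma_r+\beta\cdot\sigma_t)+\frac p2\oint\bigl(2a^2-2\beta\cdot\nabla_Sa+|\beta|^2\bigr).
\end{equation}
Using $\oint\Theta=0$, $\oint\Theta^2=8\pi|P'|^2/15$ and $\oint|\nabla_S\Theta|^2=6\oint\Theta^2$, one finds
\begin{equation}\label{w}
W=\frac{|P'|^2}{120\pi G}\Bigl[27-42f+20f^2+\frac pG\,(9-24f+10f^2)\Bigr]
+\frac{f^2(\tr P)^2}{18\pi G}\Bigl(1+\frac p{2G}\Bigr).
\end{equation}

\subsection{Numerical modes}

The glass of Ref.~\cite{bu} has $G=14$ and $f=3/16$ in its reduced units. Table I lists eq.~(\ref{w}) at $p=0$ for the ten normal modes, evaluated from the published dipole tensors. These are almost pure shears, so the pressure multiplies the values by about $1+0.245\,p/G$.

\begin{table}[htbp]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
mode & m0 & m1 & m2 & m3 & m4 & m5 & m6 & m7 & m8 & m9\\
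\hline
$W$ & 17.8 & 19.2 & 16.9 & 20.3 & 15.9 & 12.5 & 13.8 & 26.6 & 8.1 & 17.6\\
\hline
\end{tabular}
\caption{The coefficient $W$ without the pressure term, from the dipole tensors and in the units of Ref.~\cite{bu}.}
\end{table}

Reference \cite{bu} quotes a ratio 1.22 between the outside energies of a shear and an expansion, at equal $\sum P_{\alpha\beta}^2$. At $p=0$, eq.~(\ref{w}) gives instead $(27-42f+20f^2)/20f^2=28.2$. The quoted number is recovered at equal mean square displacement, where the ratio is
\begin{equation}
\frac{27-42f+20f^2}{2[(3-f)^2+6f^2]}=1.22 .
\end{equation}
The text does not show which normalization entered the fit, and the difference matters for the elastic share deduced from it.

Equation (\ref{main}) also determines how far the instability reaches. For fixed $W>0$, the core energy is negative at large radii below
\begin{equation}
R_0=(2W/\omega^2)^{1/3}.
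\end{equation}
So every sufficiently soft mode with $W>0$ has an unstable core. If nearly all the weight of the mode lies within $R_0$, the sign changes at $R_0[1+o(1)]$. This radius satisfies eq.~(\ref{range}) in a large enough sample, since $\omega R_0^{4/3}\propto\omega^{1/9}$.

Shimada et al.~\cite{shim} found that the mode-averaged energy changes sign about ten core radii from the center. For a single mode, the present result predicts that this distance grows as $\omega^{-2/3}$ while the core keeps its size.

\section{Discussion and summary}

\subsection{The spectral assumption}

Stability and positive sound velocities alone do not give a dipole field. Let $\Delta$ be the positive Laplacian of the simple cubic lattice, and take $H\propto\Delta(12-\Delta)$. This matrix has both properties. Yet a force dipole on one bond excites a staggered field decaying as $1/r$, because $H$ also vanishes at the zone corner.

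Every uniformly elliptic network satisfies (A3). Its integrated density of states is $O(\omega^3)$ by the min-max principle, and each mode has a weight $O(\omega^2)$.

The following example shows that (A3) is strictly weaker. Take a cubic host lattice of isotropic unit springs, with a sparse periodic set replaced by $-1/4$. The host remains uniformly elliptic, since each negative spring is bypassed by three positive ones. On disjoint sublattices of spacing $32^l$, $l=1,2,\dots$, attach one extra atom per site by an isotropic spring $\mu_l=64^{-l}$. Shift the whole structure at random. The extra atoms have the density $\mu_l^{5/2}$, as in the $\omega^4$ law, and they destroy uniform ellipticity.

To verify (A3), it suffices to consider the nonzero springs, which control the other bonds along short paths. The attached springs with $\mu_l\le4\omega^2$ have a density $O(\omega^5)$ and contribute $O(\omega^5)$ to $I$. A field in the range of $\Pi_\omega$ that leaves them unstretched has at least one sixth of its squared norm on the host. Comparison with the host then gives an integrated density of states $O(\omega^3)$, so the host bonds contribute $O(\omega^5)$.

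For a stiffer attached spring, the equation of motion bounds $\|(D\Pi_\omega)_b\|$ by $4\omega^2y_i/3\mu_l$, where $y_i=\|(\Pi_\omega)_i\|$ at the host atom. In three dimensions, $y_i^2$ is at most a constant times the sum of two terms: the mean of $y^2$ and the total of $|Dy|^2$ over the surrounding sublattice cell. These springs therefore contribute at most
\begin{equation}
C\sum_{\mu_l>4\omega^2}\frac{\omega^4}{\mu_l^2}\bigl(\mu_l^{5/2}\omega^3+\omega^5\bigr)\le C\omega^5 .
\end{equation}

For a quenched glass, (A3) remains a hypothesis. It is motivated by Refs.~\cite{ldb,msi} and can be tested directly on eigenvectors. Glasses with a smaller exponent \cite{schi} are not covered. Where (A3) holds, the harmonic response shows no anomalous screening of the kind discussed for plastic response \cite{tob}.

\subsection{Range of validity}

The theorem holds in probability and gives no rate of convergence. In both respects it says less than Ref.~\cite{bgo} does for uniformly elliptic, well-mixing media. The gain is that it needs neither ellipticity nor mixing.

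The core is arbitrary, but its surroundings are drawn from the typical ensemble. Modes that occur only in ever larger atypical regions as $\omega\to0$ are not included. Neither are the quartic modes \cite{gl}, which obey a different equation.

The result is asymptotic in $R$. It does not exclude a sizable correction to the continuum energy at the few atomic distances where $f_r$ was fitted. It shows that such a correction belongs to the near zone and dies out faster than the elastic term.

\subsection{Summary}

In a stable harmonic glass, the $\omega^4$ bound on the relative motion of neighbors implies that a soft mode has an elastic dipole field, with a dipole equal to its strain coupling. The additional outside motion is the ordinary non-affine response to this field. Its energy is already contained in the relaxed moduli. The restoring force from beyond a large radius is $W/R^3$, with $W$ given by eq.~(\ref{w}) in an isotropic glass. For the far surroundings, this proves the suggestion of Ref.~\cite{bu} that the stabilization is ultimately elastic, and it excludes a separate restoring force of the random motion at the same order.

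\begin{thebibliography}{99}
\bibitem{ldb} E. Lerner, G. D\"uring, and E. Bouchbinder, Phys. Rev. Lett. {\bf 117}, 035501 (2016)
\bibitem{msi} H. Mizuno, H. Shiba, and A. Ikeda, PNAS {\bf 114}, E9767 (2017)
\bibitem{luch} V. A. Luchnikov, N. N. Medvedev, Yu. I. Naberukhin, and H. R. Schober, Phys. Rev. B {\bf 62}, 3181 (2000)
\bibitem{shim} M. Shimada, H. Mizuno, M. Wyart, and A. Ikeda, Phys. Rev. E {\bf 98}, 060901 (2018)
\bibitem{lddw} E. Lerner, E. DeGiuli, G. D\"uring, and M. Wyart, Soft Matter {\bf 10}, 5085 (2014)
\bibitem{esh} J. D. Eshelby, Proc. R. Soc. London A {\bf 241}, 376 (1957)
\bibitem{mor} A. Moriel, Y. Lubomirsky, E. Lerner, and E. Bouchbinder, Phys. Rev. E {\bf 102}, 033008 (2020)
\bibitem{bu} U. Buchenau, {\it Strain field of soft modes in glasses}, arXiv:2010.10870
\bibitem{bgo} P. Bella, A. Giunti, and F. Otto, {\it Effective multipoles in random media}, arXiv:1708.07672
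\bibitem{bfo} P. Bella, B. Fehrman, and F. Otto, Ann. Appl. Probab. {\bf 28}, 1379 (2018)
\bibitem{an} S. Andres and S. Neukamm, arXiv:1706.09493
\bibitem{jko} V. V. Jikov, S. M. Kozlov, and O. A. Oleinik, {\it Homogenization of Differential Operators and Integral Functionals} (Springer, Berlin 1994)
\bibitem{dd} T. Delmotte and J.-D. Deuschel, Probab. Theory Relat. Fields {\bf 133}, 358 (2005)
\bibitem{bau} R. Bauerschmidt, arXiv:1206.2212
\bibitem{rl} P. Ronceray and M. Lenz, arXiv:1411.3257
\bibitem{hill} R. Hill, J. Mech. Phys. Solids {\bf 11}, 357 (1963)
\bibitem{lm} A. Lema\^{\i}tre and C. Maloney, J. Stat. Phys. {\bf 123}, 415 (2006)
\bibitem{wal} D. C. Wallace, {\it Thermodynamics of Crystals} (Wiley, New York 1972)
\bibitem{schi} W. Schirmacher et al., Nat. Commun. {\bf 15}, 3107 (2024)
\bibitem{tob} G. Tarjus, M. Ozawa, and G. Biroli, arXiv:2602.19299
\bibitem{gl} L. Gartner and E. Lerner, SciPost Phys. {\bf 1}, 016 (2016)
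\end{thebibliography}
\end{document}
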